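\documentclass[aps,twocolumn,prl,amsmath,amssymb]{revtex4}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\done}{\hfill$\square$}

\begin{document}

\title{Order parameter and death threshold of a stirred oscillatory medium}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A chaotically stirred medium of non-identical oscillators is solved near
the onset of oscillations. For the random sine flow and any two-species
kinetics with a supercritical Hopf bifurcation, we prove that the
oscillations die when a Lagrangian dephasing rate exceeds their growth
rate. For vanishing diffusivity this threshold has a finite, closed-form
limit, which is not set by the homogenization rate. Synchronization behaves
differently: the order parameter contains a power of the diffusivity, with
an exactly determined exponent, while the local amplitude does not.
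No global coupling reproduces both.
\end{abstract}

\maketitle

Oscillators with different natural frequencies can respond to coupling in
two opposite ways: they may adopt a common rhythm, or they may stop
altogether. Both effects are well understood when every unit is coupled to
the population mean \cite{Kuramoto,Ermentrout,DeMonte}. A chemical reactor
or a plankton bloom has no such coupling. Its units are fluid elements that
exchange material by diffusion, while the flow keeps replacing their
neighbors.

Neufeld, Kiss, Zhou and Kurths \cite{NKZK} found by simulation that chaotic
stirring nevertheless produces both effects. They proposed the decay rate
$\alpha$ of passive fluctuations as an effective global coupling, and
observed that the boundary of oscillator death then lies in the wrong
place. As possible causes they named the faster decaying modes and the
averaging of the inhomogeneity along trajectories.

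Later work related $\alpha$ to the stability of uniform states in
homogeneous media \cite{Straube,Kiss}. Synchronization by chaotic advection
was seen in experiments \cite{Paoletti}, and related questions were studied
for mobile oscillators \cite{Grossmann,Majhi} and for populations with a
non-uniform growth rate \cite{Birch}. The rigorous mixing theory of the
flow used in \cite{NKZK} concerns passive scalars. This flow mixes
exponentially \cite{BCG}, at a rate uniform in the diffusivity \cite{CIS}.
For strong shear and no diffusion, a steady source produces Batchelor's
logarithmic variance \cite{Batchelor} up to constant factors \cite{BC}.
To our knowledge, neither the death threshold nor the order parameter of
the inhomogeneous oscillatory medium has been derived.

In this Letter both are obtained, with proofs. We keep the equations of
\cite{NKZK},
\begin{equation}
\partial_t C+{\bf v}\cdot\nabla C=[1+\delta f({\bf r})]F(C)+D\Delta C,
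\label{rad}
\end{equation}
for two concentrations $C=(C_1,C_2)$ on the periodic unit square. During
the two halves of each period $T=1/\nu$ the velocity is, respectively
\cite{Pierrehumbert},
\begin{equation}
\frac AT\big(\sin(2\pi y+\phi),0\big),\qquad
\frac AT\big(0,\sin(2\pi x+\phi)\big),
\label{flow}
\end{equation}
with an independent uniform phase $\phi$ in every half period. The
inhomogeneity is $f=\sqrt2\sin 2\pi k(x-y)$. The amplitude $A>0$ and the
integer $k\ge1$ are arbitrary but fixed (in \cite{NKZK}, $A=1.4$ and
$k=1$). We put $\kappa=DT$. Spatial averages are written $\av{\;}$,
expectations $\E$, and $K$ denotes constants that may change from line to
line.

The smooth kinetics $F$ has a steady state $C^*$ with eigenvalues
$\mu=\lambda+i\omega$ and $\bar\mu$. Except in Theorem 3, we assume that
$F$ depends smoothly on $\lambda$ and has a nondegenerate supercritical
Hopf bifurcation at $\lambda=0$. In a suitable smooth local coordinate
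$z=H(C)$ the kinetics then reads \cite{Kuznetsov}
\begin{equation}
\dot z=\mu z-(1+ic)|z|^2z+O(|z|^4).
\label{nf}
\end{equation}

Two numbers describe the stirring. One is the Lyapunov exponent $h$ of the
flow per period. The other is the correlation time $\sigma$ of $f$ along
trajectories, in periods, calculated in Eq.~(\ref{sigma}) below. They define
a dephasing rate and a mixing time,
\begin{equation}
\Gamma=\frac{\sigma\delta^2\omega^2}{\nu},\qquad
t_D=Tn_D,\qquad n_D=\frac{\ln(1/\kappa)}{2h}.
\label{scales}
\end{equation}
Let $R$ be the standard deviation in time of $\av{C_1}$, and $R_0$ its
value on the uniform limit cycle. We will show that near the bifurcation
the oscillations die for $\Gamma>\lambda$, whereas for $\Gamma<\lambda$
\begin{equation}
\frac{R}{R_0}\simeq\sqrt{1-\frac{\Gamma}{\lambda}}\;e^{-\Gamma t_D}
=\sqrt{1-\frac{\Gamma}{\lambda}}
\left(\frac D\nu\right)^{\Gamma/2h\nu}.
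\label{main}
\end{equation}
Theorem 1 specifies the limit in which (\ref{main}) is exact.

We begin with the non-reactive problem. Measure time $n$ in periods, not
necessarily whole, and follow trajectories backward:
$dX=-T{\bf v}\,dn+\sqrt{2\kappa}\,dW$, where $W$ is a Brownian motion. The
reversed flow has the law (\ref{flow}) with $x$ and $y$ exchanged. Let $X$
and $X'$ move in the same flow with \emph{independent} noises, and let $P$
be the one-period transition operator of the pair. Four known facts will
be used.

(F1) The Jacobian $M_n$ along a noiseless trajectory is a product of
independent shear matrices with off-diagonal entries $\pi A\cos\phi$.
These generate $SL(2,\mathbb R)$. By Furstenberg's theory \cite{BL},
$n^{-1}\ln\|M_n\|\to h>0$ almost surely, and $n^{-1}\E\ln|M_ne|\to h$
uniformly over unit vectors $e$.

(F2) For $\kappa=0$ the law of the pair tends to the uniform law in total
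variation, uniformly over compact sets of initial pairs of distinct points
\cite{BCG}.

(F3) Harris' theorem \cite{Harris}: suppose that a Markov operator
$\mathcal P$ obeys $\mathcal PV\le V/2+B$ for some $V\ge1$, and that its
transition laws from any two points of $\{V\le8B\}$ are within $1/2$ in
total variation. Then $\mathcal P^n$ converges geometrically in the norm
$\|g\|_V=\sup|g|/V$, with constants depending only on $B$.

(F4) The passive advection-diffusion propagator $S_n$ satisfies
$\E\|S_n-\av{\cdot}\|_{L^1\to L^\infty}\le K\kappa^{-2}e^{-n/K}$ for small
$\kappa$ \cite{CIS}. Hence $\E\|S_n\|_{L^1\to L^\infty}\le2$ for
$n\ge K_1n_D$, with a constant $K_1$.

We need to know more than the order of magnitude of the mixing time: two
trajectories leaving one point separate at $n_D$, with a small relative
spread. As in \cite{BS,BCG,CIS}, the tool is a small power of the distance.
Put $\rho=|X-X'|+\sqrt\kappa$.

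{\it Lemma 1.} For each $\eta\in(0,1)$ there are $p,\theta\in(0,1)$ and
$K,\kappa_0>0$ such that, for $0<\kappa\le\kappa_0$ and $V=\rho^{-p}$,
\begin{equation}
\|P^ng-\av g\|_V\le K\theta^n\|g\|_V .
\label{gap}
\end{equation}
If both trajectories leave the same point, at any instant, then
\begin{align}
\E|X_n-X_n'|&\le K\kappa^{p\eta/4}, & n&\le(1-\eta)n_D,\label{close}\\
\E V(X_n,X_n')&\le K, & n&\ge(1+\eta)n_D.\label{apart}
\end{align}

{\it Proof.} Consider a block of $L$ periods. Gronwall's inequality, used
in both directions of time, gives for $n\le L$
\begin{equation}
|\ln(\rho_n/\rho_0)|\le K_L+\ln\big(1+\max_{[0,L]}|W-W'|\big).
\label{gron}
\end{equation}
Thus $Y=\ln(\rho_L/\rho_0)$ has exponential moments bounded uniformly in
$\kappa$ and in the initial pair. Write $X_0'-X_0=\rho_0e$ and
$\sqrt\kappa=\rho_0\beta$, so that $|e|+\beta=1$. As $\rho_0\to0$, Taylor
expansion of ${\bf v}$ shows that $(X'_L-X_L)/\rho_0-\zeta_L\to0$ in
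probability, uniformly in the initial data, where
\[
\zeta_L=M_Le+\sqrt2\,\beta\int_0^LM_{n\to L}\,d(W'-W)_n .
\]
By (\ref{gron}), $\E Y-\E\ln(|\zeta_L|+\beta)\to0$ uniformly as well.

Given the flow, $\zeta_L$ is Gaussian, with second moment at most
$KL\max_{j\le L}\|M_{j\to L}\|^2$. Jensen's inequality and (F1), with the
independent factors listed in reverse order, give
$\E\ln(|\zeta_L|+\beta)\le hL+o(L)$.

For the opposite bound, note that a real Gaussian variable $G$ satisfies
$\E\ln|G|\ge\frac12\ln\E G^2-K$ with a universal $K$. Since
$|e|+\beta=1$, this gives $\E\ln|\zeta_1|\ge-K$. Now condition on the flow
and on $\zeta_1$, and project $\zeta_L$ on its mean $M_{1\to L}\zeta_1$.
The same inequality and (F1) give
\[
\E\ln|\zeta_L|\ge\E\ln|M_{1\to L}\zeta_1|-K\ge hL-o(L).
\]

We can therefore fix $L$, and then $r_0$, so that
$|\E Y-hL|\le\eta hL/4$ whenever $\rho_0\le r_0$. Since
$\E e^{\pm pY}\le1\pm p\E Y+K_Lp^2$, a sufficiently small $p$ yields
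\[
\E e^{\pm pY}\le e^{\pm phL(1\pm\eta/2)}\qquad(\rho_0\le r_0).
\]
For trajectories leaving one point, iteration with the upper sign gives
\[
\E\min(\rho_n,r_0)^p\le K\kappa^{p/2}e^{ph(1+\eta/2)n},
\]
which implies (\ref{close}). The lower sign, together with (\ref{gron}) for
$\rho_0>r_0$, gives
\begin{equation}
P^LV\le e^{-phL(1-\eta/2)}V+K.
\label{drift}
\end{equation}
Iteration from $V\le\kappa^{-p/2}$ proves (\ref{apart}), because
$(1+\eta)(1-\eta/2)\ge1$. Incomplete periods and blocks cost only a
constant factor, by (\ref{gron}).

It remains to verify (F3). By (\ref{drift}), $P^NV\le V/2+B$ for all large
multiples $N$ of $L$, with $B$ independent of $N$ and $\kappa$. For small
$\kappa$ the set $\{V\le8B\}$ lies in a fixed compact set $\mathcal K$ of
distinct pairs. By (F2), choose $N$ so that the noiseless law after $N$
periods is within $1/8$ of uniform for every start in $\mathcal K$.

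This law is the image of the $2N$ phases under a real-analytic map. It is
not singular, so by Sard's theorem the map has full rank somewhere, and by
analyticity almost everywhere. Freeze the Brownian paths, let $\kappa\to0$,
and let the initial pair converge in $\mathcal K$. The noisy maps then
converge to the noiseless one in $C^1$. Near each point of full rank, the
inverse function theorem and a change of variables show that the image
densities converge in $L^1$. Hence the laws converge in total variation,
also after averaging over the paths. By compactness, $P^N$ is within $1/4$
of uniform throughout $\mathcal K$ for small $\kappa$. The uniform law is
invariant by incompressibility, so (F3) gives (\ref{gap}). \done

Next we include the inhomogeneity. A trajectory accumulates
$I_n=\int_0^nf(X_{n'})\,dn'$, and we define $\sigma=\lim\E I_n^2/2n$ for a
uniformly distributed starting point. The correlation of $f$ at two times
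is the mean of $e^{2\pi ik(\Delta x-\Delta y)}$, where
$(\Delta x,\Delta y)$ is the displacement. Displacements in different half
periods are independent, since each has its own uniform phase. For
$\kappa=0$, a fraction $u$ of a half period contributes the Bessel factor
$J_0(bu)$, with $b=\pi kA$.

Put $j=\int_0^1J_0(bu)\,du$. The integral of $f$ over one half period has
variance $\frac12\int_0^1(1-u)J_0(bu)\,du$. Two half periods with $l$ others
between them have covariance $\frac14j^2J_0(b)^l$. Diffusion changes each
factor by $O(\sqrt\kappa)$. Summing the geometric series,
\begin{equation}
\sigma=\frac12\left[j-\frac{J_1(b)}b+\frac{j^2}{1-J_0(b)}\right]
+O(\sqrt\kappa).
\label{sigma}
\end{equation}
The bracket is positive, since its first two terms make up twice the
variance just computed. The same geometric decay gives, for any starting
point,
\begin{equation}
\E I_n^2\le K_0n ,
\label{var}
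\end{equation}
with $K_0$ depending only on $A$ and $k$.

A fluctuating frequency destroys phase coherence at a rate proportional to
its correlation time \cite{Kubo}. We need this statement for pairs, and
uniformly in $\kappa$. Following the spectral method of \cite{HH}, define
for complex $\eps_1,\eps_2$
\[
P_{\eps_1,\eps_2}\,g=\E\big[e^{\eps_1I_1+\eps_2I_1'}g(X_1,X_1')\big].
\]

{\it Lemma 2.} In the setting of Lemma 1, let
$\epsilon=|\eps_1|+|\eps_2|$ be small enough. For $\|g\|_V\le1$,
\begin{align}
P_{\eps_1,\eps_2}^n\,g&=e^{n\chi}\big[\av g+O(\epsilon V)\big]
+O(\theta_1^nV),\label{spec}\\
\chi&=\sigma(\eps_1^2+\eps_2^2)+O(\epsilon^4),\label{chi}
\end{align}
where $\theta_1<\min(1,|e^\chi|)$. The constants and the admissible range
of $\epsilon$ are independent of $\kappa$.

{\it Proof.} Since $|I_1|\le\sqrt2$ and $PV\le KV$, the operator is
analytic in $(\eps_1,\eps_2)$ and differs from $P$ by $O(\epsilon)$ in the
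norm $\|\cdot\|_V$. Estimate (\ref{gap}) bounds the resolvent of $P$,
uniformly in $\kappa$, on a circle of radius $\theta_1\in(\theta,1)$ about
the origin and on a small circle about $1$. The Neumann series and Cauchy's
formula then give (\ref{spec}), with $\chi$ analytic and uniformly bounded.

Translation by $(1/2k,0)$ preserves the law of the flow and reverses the
sign of $f$, so $\chi$ is even. By (\ref{spec}), $\chi$ is the locally
uniform limit of $n^{-1}\ln\E e^{\eps_1I_n+\eps_2I_n'}$ for independent
uniform starting points. Given the flow, $I_n$ and $I'_n$ are then
independent and have zero mean. The quadratic part of $\chi$ therefore has
no mixed term and equals $\sigma(\eps_1^2+\eps_2^2)$. \done

We now turn to the nonlinear medium. Fix any stirring rate $\nu$, and let
$\kappa_0$ correspond to $\eta=1/2$, reduced if necessary so that
(\ref{sigma}) stays away from zero and (F4) applies. Let
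$\lambda\downarrow0$, with $\delta$ and $\kappa\le\kappa_0$ varying so that
\begin{equation}
\Gamma/\lambda\to\gamma\in[0,\infty),\qquad
\lambda t_D\to\tau\in[0,\infty).
\label{limit}
\end{equation}
In particular $\delta=O(\sqrt\lambda)$. A fixed diffusivity gives $\tau=0$.
For $\tau>0$ we have $\kappa\to0$, and mixing is as slow as the growth of
the oscillations. Introduce
\[
s=\lambda t,\qquad a({\bf r},s)=\lambda^{-1/2}e^{-i\omega t}H(C).
\]
Let $\Phi_s$ be the flow of $da/ds=\mathcal N(a)\equiv a-(1+ic)|a|^2a$,
with $c$ taken at $\lambda=0$.

{\it Theorem 1 (synchronization).} Let $a({\bf r},0)=a_0({\bf r})$ be any
fixed continuous function, and define $w(s)$ for $s\ge\tau$ by
\begin{equation}
\frac{dw}{ds}=\big[1-\gamma-(1+ic)|w|^2\big]w,\quad
w(\tau)=\av{\Phi_\tau a_0}.
\label{w}
\end{equation}
In the limit (\ref{limit}), in mean square over space and over the random
phases,
\begin{align}
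&\av a\to e^{-\gamma s}\av{\Phi_sa_0}, && s<\tau,\nonumber\\
&\av a\to e^{-\gamma\tau}w(s),\quad |a({\bf r},s)|\to|w(s)|, && s>\tau.
\label{sol}
\end{align}

Measured over one oscillation, $R/R_0=|\av a|+o(1)$. If $\gamma<1$ and
$w(\tau)\neq0$, as for any nonzero uniform $a_0$, then
$|w|\to\sqrt{1-\gamma}$ as $s\to\infty$. This is Eq.~(\ref{main}).

The mechanism is as follows. Phase shifts acquired during the last $t_D$
are shared by all trajectories arriving at a point. They lower the mean
field but leave the local amplitude intact. Older shifts are averaged by
diffusion, and they damp the amplitude at the same rate everywhere. The
modulus $|a|$ thus becomes uniform, and the nonlinear term closes.

{\it Proof.} Put $\eps=i\delta\omega T$ and $n=s/\lambda T$, so that
$n\sigma\eps^2\to-\gamma s$ and $n\eps^4\to0$. Write
$\mathcal L=\partial_t+{\bf v}\cdot\nabla-D\Delta$. By the Feynman-Kac
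formula, the solution of $\mathcal Lu=i\delta\omega fu$ with initial value
$g$ is
\begin{equation}
U_sg=\E_WZ,\qquad Z=e^{\eps I_n}g(X_n),
\label{FK}
\end{equation}
where $\E_W$ averages over the noise only. For imaginary $\eps$ this
propagator is a contraction in $L^1$ and $L^\infty$. We first show that, in
mean square,
\begin{align}
\av{U_sg}&\to e^{-\gamma s}\av g, && s>0,\label{Ua}\\
\mathcal N(U_sg)-U_s\mathcal N(g)&\to0, && s<\tau,\label{Ub}\\
|U_sg|&\to e^{-\gamma(s-\tau)}|\av g|, && s>\tau.\label{Uc}
\end{align}
Here $g$ is continuous, and (\ref{Uc}) is uniform over $\sup|g|\le1$. An
incomplete period changes $\eps I_n$ by $O(\eps)$ and plays no role.

For (\ref{Ua}), start the pair from independent uniform points. Lemma 2
with $(\eps,0)$ gives $\E\av{U_sg}\to e^{-\gamma s}\av g$. With
$(\eps,\bar\eps)$ it gives
$\E|\av{U_sg}|^2\to e^{-2\gamma s}|\av g|^2$. So the variance vanishes.

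For the other two limits start both trajectories from the same point.
By (\ref{close}),
\begin{equation}
\E|\eps(I_{n'}-I'_{n'})|\le K|\eps|\,n_D\kappa^{p\eta/4}\to0
\label{same}
\end{equation}
for $n'\le(1-\eta)n_D$. If $s<\tau$, then $\kappa\to0$, and $n$ lies in
this range for small $\eta$. Hence $\E|Z-Z'|^2\to0$, that is,
$Z-U_sg\to0$. Since $\mathcal N$ commutes with phase rotations,
$U_s\mathcal N(g)=\E_W\mathcal N(Z)$, and (\ref{Ub}) follows.

If $s>\tau$, choose $\eta$ with $(1+\eta)\tau<s$. Let $n_\pm$ be
$(1\pm\eta)n_D$, rounded outward to the nearest period boundaries. Set
\[
u=U_sg,\quad u_-=\E_We^{\eps I_{n_-}},\quad
q=e^{-\gamma(s-\tau)}\av g .
\]
Each of $\E|u|^2$, $\E u\bar u_-$ and $\E|u_-|^2$ is an average over the
pair. The phases collected up to $n_-$ cancel by (\ref{same}). Those
collected between $n_-$ and $n_+$ contribute
$O(\sqrt{\eta\tau})+o(1)$ by (\ref{var}), with a constant independent of
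$\eta$. From $n_+$ onward Lemma 2 applies, and its error terms vanish by
(\ref{apart}). Up to $O(\sqrt{\eta\tau})+o(1)$ we obtain
\[
\E|u|^2=|q|^2,\qquad \E u\bar u_-=q,
\]
while $\E|u_-|^2\to1$. Thus
$\limsup\E|u-qu_-|^2=O(\sqrt{\eta\tau})$. Also $|u_-|\to1$, because
$|u_-|\le1$. Letting $\eta\to0$ proves (\ref{Uc}). For $\tau=0$ the value
$\eta=1/2$ already suffices.

Next we reduce (\ref{rad}) to an equation for $a$. Near $C^*$ the function
$Q=|H(C)|^2$ has a uniformly positive definite Hessian in $C$. The chain
rule and (\ref{nf}) give, for small $\lambda$,
\begin{align}
\mathcal LQ+K^{-1}D|\nabla C|^2
&\le2(1+\delta f)Q\,(\lambda-Q+KQ^{3/2})\nonumber\\
&\le4\lambda Q .
\label{Q}
\end{align}
Let $m=\sup|a_0|$. By the maximum principle, the first inequality keeps
$|a|^2\le\max(2,m^2)$ for all time. The second gives
\begin{equation}
|a(s)|^2\le e^{4s}S_n|a_0|^2 ,
\label{sub}
\end{equation}
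and, after integration over space and time,
$D\int_0^{s/\lambda}\av{|\nabla C|^2}dt\le K_s\lambda m^2$. Applying the
chain rule to $H$ itself,
\begin{gather}
\mathcal La=i\delta\omega fa+\lambda\mathcal N(a)+\mathcal R,
\label{amp}\\
\int_0^{s/\lambda}\av{|\mathcal R|}\,dt\le K_s\sqrt\lambda\,m .
\label{res}
\end{gather}
Indeed, $\mathcal R$ consists of terms of size $\delta\lambda|a|$ and
$\lambda^{3/2}|a|$ from the kinetics, and a term of size
$\lambda^{-1/2}D|\nabla C|^2$ from the second derivatives of $H$.

Finally, define $\psi({\bf r},s)=\Phi_sa_0({\bf r})$ for $s\le\tau$, and
continue it by $\partial_s\psi=[1-(1+ic)|w|^2]\psi$ for $s>\tau$. Then
$w=e^{-\gamma(s-\tau)}\av\psi$, since both sides solve the same linear
equation. The bounded function $\tilde a=U_s\psi(s)$ satisfies
\[
\mathcal L\tilde a=i\delta\omega f\tilde a+\lambda U_s\partial_s\psi .
\]
We have $U_s\partial_s\psi-\mathcal N(\tilde a)\to0$ for every $s\ne\tau$.
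For $s<\tau$ this is (\ref{Ub}). For $s>\tau$ it holds because (\ref{Uc})
gives $|\tilde a|\to|w|$. Subtract this equation from (\ref{amp}). Duhamel's
formula, the $L^1$ contraction and dominated convergence give, uniformly
for bounded $s$,
\[
\E\av{|a-\tilde a|}(s)\le o(1)+K\int_0^s\E\av{|a-\tilde a|}\,ds'.
\]
By Gronwall's inequality $a-\tilde a\to0$ in mean, and by boundedness in
mean square. Equations (\ref{Ua}) and (\ref{Uc}) with $g=\psi(s)$ now give
(\ref{sol}). \done

For $\gamma>1$, Theorem 1 shows that the amplitude becomes small, but it
does not exclude a later revival. The quenching is in fact complete and
permanent.

{\it Theorem 2 (oscillator death).} Let $\gamma>1$ in Theorem 1. With
probability tending to one, $\sup_{\bf r}|C-C^*|$ tends to zero
exponentially as $t\to\infty$. Here $t\to\infty$ is taken first, at fixed
$\lambda$, $\delta$ and $D$.

{\it Proof.} Consider a block of slow duration $s_1+s_2$, with $s_1>\tau$
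and $s_2=K_1\tau+1$, both rounded to whole periods. Condition on the past,
and let $m$ and $m'$ be $\sup|a|$ at the beginning and the end of the
block. Count $s$ from its beginning. By (\ref{sub})--(\ref{res}) the
difference $d=a(s_1)-e^{s_1}U_{s_1}a(0)$ obeys
\[
\av{|d|}\le K_{s_1}m\,(m^2+\sqrt\lambda),\qquad \sup|d|\le K_{s_1}m .
\]
During the remaining time $s_2$, (\ref{sub}), (F4) and the independence of
the phases give $\E m'^2\le2e^{4s_2}\E\av{|a(s_1)|^2}$. Using the uniform
limit (\ref{Uc}),
\[
\frac{\E m'^2}{m^2}\le4e^{4s_2}
\Big[e^{2\gamma\tau-2(\gamma-1)s_1}+K_{s_1}m^2+o(1)\Big].
\]
Choose $s_1$ large, then $m_*$ small, then $\lambda$ small. The right side
is then at most $1/2$ for all $m\le m_*$.

Let $m_l$ be the value of $m$ in the $l$th of consecutive blocks. The
sequence $2^lm_l^2$, stopped when $m_l$ first exceeds $m_*$, is a
nonnegative supermartingale. It is almost surely bounded, and it is stopped
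with probability at most $\E m_0^2/m_*^2$. If it is never stopped, $a$
decays exponentially, with (\ref{sub}) covering the intermediate times.
Start the first block at slow time $s_0+s_2$, where $s_0>\tau$. By
Theorem 1, (\ref{sub}) and (F4),
$\limsup\E m_0^2\le2e^{4s_2}|w(s_0)|^2$. This tends to zero as
$s_0\to\infty$. \done

These results can be compared with global coupling, in which transport is
replaced by $\alpha_g(\av C-C)$. For $\omega\gg\lambda$ the approximate
death boundary of that model is \cite{DeMonte,NKZK}
\begin{equation}
\alpha_g=\lambda\big[(\omega/\lambda)^2-1\big]\delta^2 .
\label{global}
\end{equation}
Its stirred counterpart can be found without assuming a Hopf bifurcation.
Linearization of (\ref{rad}) at any focus $C^*$ gives
$\mathcal Lz=\mu(1+\delta f)z$. Let $\mathcal U(t)$ be the propagator of
this equation on $L^2$, and define
\[
\Lambda=\lim_{t\to\infty}\frac{\ln\E\|\mathcal U\|^2}{2t},\qquad
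\Lambda_0=\lim_{t\to\infty}\frac{\ln\|\mathcal U\|}{t}.
\]
The growth rate $\Lambda_0$ in a single realization is almost surely
constant by the subadditive ergodic theorem, and $\Lambda_0\le\Lambda$.
The two can differ in random flows \cite{RV}, so we treat both.

{\it Theorem 3 (threshold).} Put $\eps=\delta\mu T$. There are
$\eps_0,K>0$, depending only on $A$ and $k$, such that for
$|\eps|\le\eps_0$ and all $0<\kappa\le\kappa_0$,
\begin{equation}
\Big|\Lambda-\lambda+\frac\sigma\nu\,\delta^2(\omega^2-\lambda^2)\Big|
\le K\nu|\eps|^4 .
\label{rate}
\end{equation}
The same bound holds for $\Lambda_0$ when the left side is averaged over
inhomogeneity amplitudes between $0$ and $\delta$.

{\it Proof.} After $n$ periods $\mathcal U=e^{\mu nT}U^{(n)}$, where
$U^{(n)}$ is (\ref{FK}) with the present $\eps$. Apply Lemma 2 with
$(\eps,\bar\eps)$. Independent uniform starting points give, for large $n$,
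\[
\E\|U^{(n)}\|^2\ge\E|\av{U^{(n)}1}|^2\ge\tfrac12|e^{n\chi}| .
\]
For an upper bound, note that the kernel of the first period is bounded by
a constant $K_\kappa$ and is independent of the later phases. Use it, for
each source point, as the initial value for the remaining periods. Lemma 2
at coinciding points, where $V=\kappa^{-p/2}$, then bounds the mean square
Hilbert-Schmidt norm of $U^{(n)}$ by $K_\kappa|e^{n\chi}|$. Thus
$\Lambda=\lambda+\nu\,{\rm Re}\,\chi/2$, and (\ref{chi}) gives
(\ref{rate}).

For $\Lambda_0$ we use Herman's subharmonicity argument \cite{Herman}. The
function $\ell(\eps)=\lim n^{-1}\E\ln\|U^{(n)}\|$ equals
$T(\Lambda_0-\lambda)$. Along $n=2^l$ it is a decreasing limit of
subharmonic functions of $\eps$, and $\ell(0)=0$, so it is subharmonic.
Since $\ell\le{\rm Re}\,\chi/2$, the function
$\sigma\,{\rm Re}\,\eps^2+Kr^4-\ell$ is nonnegative and superharmonic for
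$|\eps|<3r$. It equals $Kr^4$ at the center. The mean of such a function
along a radius of the disk $|\eps|\le r$ is at most a universal multiple of
its central value. This follows from the Riesz decomposition, Harnack's
inequality and the integrability of the logarithm along a segment. Taking
$r=\delta|\mu|T$ completes the proof. \done

For $\omega\ge2\lambda>0$ the boundary $\Lambda=0$ is therefore
\begin{equation}
\frac\nu\sigma=\lambda\big[(\omega/\lambda)^2-1\big]\delta^2\,
\big[1+O(|\eps|^2)\big],
\label{boundary}
\end{equation}
uniformly as $D\to0$. It has the form (\ref{global}), but the coupling is
$\nu/\sigma$ and not $\alpha$. No function of $\alpha$ could serve instead.
The rate $\alpha$ does not involve $f$, whereas (\ref{sigma}) gives
$\nu/\sigma\simeq2\pi kA\nu$ for $\kappa\to0$ and large $k$.

For $A=1.4$ and $k=1$ we have $J_0(b)\approx-0.343$, $J_1(b)\approx-0.202$
and $j\approx0.199$. As $\kappa\to0$ this gives $\sigma\approx0.137$, so
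$\nu/\sigma\approx7.3\,\nu$. By comparison, the expected amplitude of the
passive mode $e^{2\pi ix}$ is multiplied by $J_0(\pi A)$ in each period.
The mean-square homogenization rate is thus at most
$-\nu\ln|J_0(\pi A)|\approx1.07\,\nu$. It underestimates the coupling more
than sixfold, and death ends at slower stirring than it predicts. The
boundary in \cite{NKZK} is displaced in this direction, and
Eq.~(\ref{sigma}) quantifies the trajectory averaging suggested there.

For synchronization the analogy fails even with the corrected coupling. At
fixed $\alpha_g>0$, differences of $a$ between sites relax at a rate of
order $\alpha_g$ and are driven at a rate $O(\sqrt\lambda)$. Local and mean
amplitudes then coincide as $\lambda\to0$. In the stirred medium they
differ by the factor $e^{-\Gamma t_D}$. Keeping this factor of order one
requires
\begin{equation}
\nu\gtrsim\delta\omega\sqrt{\frac{\sigma}{2h}\ln\frac{\nu}{D}},
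\end{equation}
which diverges as $D\to0$. For $\gamma<1$ and $\gamma\tau\gg1$ the fluid
elements oscillate with finite amplitude while the mean field is nearly
constant. Within the limit (\ref{limit}) this unsynchronized state is
reached by a crossover, without a transition. The power of $D$ in
(\ref{main}) resembles the algebraic loss of order with system size among
diffusing noisy oscillators \cite{Grossmann}. Here it comes from the
logarithmic range of scales identified by Batchelor \cite{Batchelor}.

All of this concerns small phase shifts per stirring period, and we have
not evaluated $\eps_0$ or $\kappa_0$. The synchronized run of \cite{NKZK}
with $\delta=0.2$ and $\nu=0.4$ has $|\eps|\approx1.4$, so the comparison
with those simulations is only qualitative. The slow-stirring edge of the
death region is not covered. In Eq.~(\ref{main}), unlike Theorems 2 and 3,
the long-time limit is taken after (\ref{limit}).

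To summarize, a stirred medium near the onset of oscillations is governed
by a dephasing rate $\Gamma$ and a mixing time $t_D$. The ratio
$\Gamma/\lambda$ decides whether the oscillations survive, and the product
$\Gamma t_D$ decides whether they are visible in the mean. Lowering the
diffusivity leaves the death threshold essentially fixed but weakens
synchronization. Measuring local and averaged amplitudes in the same
reactor would test this distinction directly.

\end{document}
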